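\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\hGa}{\widehat{\Gamma}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}

\begin{document}
\title[Projective structures and Einstein lifts]{Projective structures, Einstein lifts and Toda fields: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunajski and Waterhouse proved that an $n$--dimensional projective structure determines an Einstein metric of Kaluza--Klein type in dimension $2n+1$. We give a short proof of their theorem. One substitution makes the metric conformal to a Walker metric whose Ricci tensor can be read from its geodesic equations. No curvature of the $2n$--dimensional base is used, and the Einstein property of the base becomes a corollary. We also verify directly their passage from projective surfaces with a symmetry to the $SU(\infty)$--Toda equation, and express the Toda field through the slopes of geodesics.
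\end{abstract}
\maketitle

\section{Introduction}
This note concerns two constructions of Dunajski and Waterhouse \cite{DW}:
\begin{itemize}
\item[(A)] An Einstein metric of signature $(n,n+1)$ built from a projective structure in any dimension $n\geq 2$.
\item[(B)] A solution of the $SU(\infty)$--Toda equation
\begin{equation}\label{toda}
U_{XX}+U_{YY}=(e^U)_{ZZ}
\end{equation}
built from a projective surface with a projective vector field.
\end{itemize}
Our main purpose is to simplify the proof of (A). We treat (B) by a separate elementary argument.

Let $\nabla$ be a torsion--free connection on an $n$--manifold $N$, with components $\Gamma^C_{AB}$ and projective Schouten tensor $P_{AB}$. Let $(x^A,z_A)$ be canonical coordinates on $M=T^*N$. For a constant $\Lambda\neq 0$ set
\begin{align}
g_\Lambda&=dz_A\,dx^A-\big(\Gamma^C_{AB}z_C-\Lambda z_Az_B-\Lambda^{-1}P_{AB}\big)dx^Adx^B,\label{g}\\
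\Omega_\Lambda&=dz_A\wedge dx^A+\Lambda^{-1}P_{AB}\,dx^A\wedge dx^B,\nonumber\\
\A_\Lambda&=\Big(z_A-\frac{\Gamma^C_{AC}}{\Lambda(n+1)}\Big)dx^A.\nonumber
\end{align}
Then $d\A_\Lambda=\Omega_\Lambda$, and $dt+\Lambda\A_\Lambda$ is a connection form on a principal bundle $\mathcal{Q}\to M$ with fibre coordinate $t$ (see \S\ref{s_bundle}).

\begin{theo}\cite[Theorem 7.3]{DW}\label{main}
For every projective structure $(N,[\nabla])$ of dimension $n\geq2$ and every $\Lambda\neq0$, the metric
\begin{equation}\label{G}
\G_\Lambda=g_\Lambda-\Lambda\Big(\frac{dt}{\Lambda}+\A_\Lambda\Big)^2
\end{equation}
on $\mathcal{Q}$ satisfies $\Ric(\G_\Lambda)=2n\Lambda\,\G_\Lambda$. Thus it is Einstein, with scalar curvature $2n(2n+1)\Lambda$.
\end{theo}

The proof in \cite{DW} follows Kobayashi \cite{Kob} in expressing the curvature forms of $\G_\Lambda$ through those of $g_\Lambda$. It then needs three facts about the base: $g_\Lambda$ is Einstein, its scalar curvature is $4n(n+1)\Lambda$, and $\Omega_\Lambda$ is divergence--free. The first is taken from earlier work (see \cite{CGGV,DM}, and \cite{CM} for a generalisation). The other two require a second moving frame calculation.

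We need none of these facts. In a suitable projective gauge, a change of fibre coordinates gives
\begin{equation}\label{PE}
\G_1=\frac{g_{PW}+r^2P-dr^2}{r^2},\qquad r=e^{-t},\quad P=P_{AB}\,dx^Adx^B,
\end{equation}
where $g_{PW}$ is the Riemann extension of Patterson and Walker \cite{PW}. The numerator has Ricci tensor $(2n-1)P$, and the conformal factor cancels this term.

The closest earlier work is that of Hammerl, Sagerschnig, \v{S}ilhan, Taghavi-Chabert and \v{Z}\'adn\'ik \cite{HSSTZ}, who found a Ricci--flat ambient metric for $g_{PW}$. The right hand side of (\ref{PE}) is the Poincar\'e metric associated with their ambient metric in the sense of \cite{FG}. The reduction of the Fefferman--Graham equations to linear ones for certain Walker metrics is studied in \cite{ALLN}. Our contribution to (A) is the identification (\ref{PE}), which we have not seen elsewhere, and the resulting proof. No result of these papers is assumed. The proof quotes only the transformation laws of the Schouten tensor under a projective change, and of the Ricci tensor under a conformal change.

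In \S\ref{s_prelim} we fix conventions and the gauge. Theorem \ref{main} is proved in \S\ref{s_KK}. In \S\ref{s_toda} we turn to (B), and obtain a formula for the Toda field which covers the whole two--function family of \cite{DW} (Proposition \ref{p_toda}).

\section{Projective and conformal preliminaries}\label{s_prelim}
Juxtaposition of one--forms means $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$, and $\p_A=\p/\p x^A$.

\subsection{Ricci tensors}
The Ricci and projective Schouten tensors of a torsion--free connection are
\begin{equation}\label{ricci}
R_{AB}=\p_C\Gamma^C_{AB}-\Gamma^C_{AD}\Gamma^D_{BC}-\p_A\Gamma^C_{BC}+\Gamma^D_{AB}\Gamma^C_{DC},
\qquad P_{AB}=\frac{R_{(AB)}}{n-1}+\frac{R_{[AB]}}{n+1}.
\end{equation}
If the components are trace--free, $\Gamma^C_{AC}=0$, then only the first two terms of $R_{AB}$ remain. A change of connection within $[\nabla]$ is given by a one--form $\Upsilon$, and has the effect \cite{BEG}
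\begin{equation}\label{change}
\Gamma^C_{AB}\to\Gamma^C_{AB}+\delta^C_A\Upsilon_B+\delta^C_B\Upsilon_A,\qquad
P_{AB}\to P_{AB}+\Upsilon_A\Upsilon_B-\nabla_A\Upsilon_B.
\end{equation}
If $\hG$ is a metric of any signature in dimension $m$, and $r$ is a positive function, then \cite[Theorem 1.159]{Besse}
\begin{equation}\label{conf}
\Ric(r^{-2}\hG)=\Ric(\hG)+(m-2)\frac{\Hess r}{r}
+\Big(\frac{\operatorname{tr}\Hess r}{r}-(m-1)\frac{|dr|^2}{r^2}\Big)\hG,
\end{equation}
where the Hessian, trace and norm are those of $\hG$.

\subsection{The bundle and a choice of gauge}\label{s_bundle}
By (\ref{ricci}) we have $R_{[AB]}=-\p_{[A}\Gamma^C_{B]C}$, which gives $d\A_\Lambda=\Omega_\Lambda$. A coordinate change $x\to\tilde x$ adds $d\ln|\det(\p x/\p\tilde x)|$ to $\Gamma^C_{AC}dx^A$. Hence $dt+\Lambda\A_\Lambda$ is globally defined on the bundle $\mathcal Q$ with transition functions
\[
\tilde t=t+\frac{1}{n+1}\ln|\det(\p x/\p\tilde x)|.
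\]
One may take $t$ to be periodic, or regard $\pm e^t$ as a coordinate on an $\R^*$--bundle. Theorem \ref{main} is local, so the choice does not matter.

The substitution $z_A\to z_A/\Lambda$ turns $\G_\Lambda$ into $\Lambda^{-1}\G_1$. Constant rescalings preserve the Ricci tensor, so we may set $\Lambda=1$ and drop the subscript.

Both $g$ and $\A$ are unchanged if (\ref{change}) is accompanied by $z_A\to z_A+\Upsilon_A$. For $\A$ this is immediate. For $g$, write $z=z_Adx^A$ and $\nabla\Upsilon=\nabla_A\Upsilon_B\,dx^Adx^B$. The three summands in
\[
g=(dz_A\,dx^A-\Gamma^C_{AB}z_C\,dx^Adx^B)+z^2+P
\]
change by $\nabla\Upsilon-2\Upsilon z-2\Upsilon^2$, by $2\Upsilon z+\Upsilon^2$, and by $\Upsilon^2-\nabla\Upsilon$. These add up to zero. Taking $\Upsilon_A=-\Gamma^C_{AC}/(n+1)$ on a chart, we may therefore work with the classical trace--free symbols of T.~Y.~Thomas:
\begin{equation}\label{gauge}
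\Gamma^C_{AC}=0,\qquad \A=z_Adx^A,\qquad
(n-1)P_{AB}=\p_C\Gamma^C_{AB}-\Gamma^C_{AD}\Gamma^D_{BC}.
\end{equation}

\section{The Kaluza--Klein lift}\label{s_KK}
\subsection{Flat case}
If $\Gamma^C_{AB}=0$, then $\G=(dz_A-2z_Adt)dx^A-dt^2$. The one--forms in brackets have the integrating factor $e^{-2t}$. This suggests the coordinates
\begin{equation}\label{subst}
r=e^{-t},\quad w_A=\tfrac12e^{-2t}z_A,\qquad\mbox{for which}\quad 2dw_A=r^2(dz_A-2z_Adt).
\end{equation}
They give $\G=r^{-2}(2dw_Adx^A-dr^2)$, the half--space form of a metric of constant curvature. The same coordinates work in general.

\subsection{Curved case}
\begin{proof}[\bf Proof of Theorem \ref{main}]
Take $\Lambda=1$ and the gauge (\ref{gauge}). The terms quadratic in $z_A$ cancel in (\ref{G}), and (\ref{subst}) gives $\G=r^{-2}\hG$, where
\[
\hG=2dw_Adx^A-H_{AB}\,dx^Adx^B-dr^2,\qquad H_{AB}=2\Gamma^C_{AB}w_C-r^2P_{AB}.
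\]
This is (\ref{PE}). Varying $w_C$, $r$ and $x^C$ in the geodesic Lagrangian of $\hG$ yields
\begin{align}
\ddot x^C+\Gamma^C_{AB}\dot x^A\dot x^B&=0,\nonumber\\
\ddot r+rP_{AB}\dot x^A\dot x^B&=0,\label{geod}\\
\ddot w_C-2\Gamma^D_{CB}\dot w_D\dot x^B+2rP_{CB}\dot r\dot x^B+F_{CAB}\dot x^A\dot x^B&=0,\nonumber
\end{align}
where the first equation has been used in the third, and
\[
F_{CAB}=\tfrac12\p_CH_{AB}-\p_{(A}H_{B)C}+\Gamma^D_{AB}H_{DC}.
\]
These equations display all the Christoffel symbols $\hGa^\mu_{\nu\rho}$ of $\hG$ in the coordinates $u^\mu=(x^A,r,w_A)$. The connection matrix is block triangular:
\[
\big(\hGa^\mu_{\nu\rho}du^\rho\big)=
\begin{pmatrix}\gamma&0&0\\ *&0&0\\ *&*&-\gamma^T\end{pmatrix},
\qquad \gamma^C{}_A=\Gamma^C_{AB}dx^B.
\]
It is trace--free, so only the first two terms of (\ref{ricci}) contribute to $\Ric(\hG)$. The quadratic term is the trace of the square of this matrix, and involves only the diagonal blocks:
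\[
\hGa^\rho_{\mu\sigma}\hGa^\sigma_{\nu\rho}\,du^\mu du^\nu=2\Gamma^C_{AD}\Gamma^D_{BC}\,dx^Adx^B.
\]
For the linear term, note that $\p H_{BC}/\p w_C=2\Gamma^C_{BC}=0$, so that $\p F_{CAB}/\p w_C=\p_C\Gamma^C_{AB}$. Each line of (\ref{geod}) then contributes one summand to
\[
\frac{\p\hGa^\rho_{\mu\nu}}{\p u^\rho}\,du^\mu du^\nu=\big(\p_C\Gamma^C_{AB}+P_{AB}+\p_C\Gamma^C_{AB}\big)dx^Adx^B.
\]
Subtracting, and using (\ref{gauge}), we obtain
\[
\Ric(\hG)=2(n-1)P+P=(2n-1)P.
\]

The second line of (\ref{geod}) says that $\Hess r=-rP$. This is trace--free, since $\hG^{-1}(dx^A,dx^B)=0$. Also $|dr|^2=-1$. Formula (\ref{conf}) with $m=2n+1$ now reads
\[
\Ric(\G)=(2n-1)P-(2n-1)P+2n\,r^{-2}\hG=2n\,\G.\qedhere
\]
\end{proof}

\subsection{The base metric}
The three facts on which the original proof rests can now be deduced from the theorem.

\begin{cor}
The metric $g_\Lambda$ is Einstein with scalar curvature $4n(n+1)\Lambda$, and $\Omega_\Lambda$ is divergence--free.
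\end{cor}
\begin{proof}[\bf Proof]
By scaling, take $\Lambda=1$. Let $\mathcal F_{ab}=\p_a\A_b-\p_b\A_a$ in any coordinates on $M$. We use the standard submersion formulae (\cite[\S9.36]{Besse}, with the sign appropriate to a time--like fibre). They state that the horizontal part of the Ricci tensor of $g-(dt+\A)^2$ is $\Ric(g)_{ab}+\frac12\mathcal F_{ac}\mathcal F_b{}^c$, and that the mixed part is a non--zero multiple of the divergence of $\mathcal F$. The mixed part vanishes by Theorem \ref{main}.

With $e_A=dz_A-(\Gamma^C_{AB}z_C-z_Az_B-P_{BA})dx^B$ we have
\[
2g=e_A\otimes dx^A+dx^A\otimes e_A,\qquad \mathcal F=e_A\otimes dx^A-dx^A\otimes e_A.
\]
Thus $\mathcal F_{ac}\mathcal F_b{}^c=-4g_{ab}$, and the horizontal part gives $\Ric(g)=2(n+1)g$.
\end{proof}

\section{From geodesics to $SU(\infty)$ Toda fields}\label{s_toda}
This section is independent of the previous two. Construction (B) starts from the generic normal form
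\begin{equation}\label{ode}
y''=A(y)(y')^3+B(y)(y')^2+1
\end{equation}
of a projective surface with the symmetry $\p/\p x$. To it \cite[Proposition 3.1]{DW} assigns the Weyl structure $\mathcal Dh=\omega\otimes h$ given in coordinates $(p,q,y)$ by
\begin{equation}\label{ew}
\begin{split}
h&=v\big(dq+(q^2+Bq-Ap)dy\big)dy-\big(\tfrac12dp+(pq+A)dy\big)^2,\\
\omega&=v^{-1}(4dq+2p\,dp),\qquad v=p^2+q+B\neq0.
\end{split}
\end{equation}
Recall that $(h,\omega)$ and $(\rho h,\omega+d\ln|\rho|)$ define the same connection $\mathcal D$. We call such pairs equivalent.

In \cite{DW} the pair (\ref{ew}) is shown to be Einstein--Weyl and of Toda type by combining the anti--self--duality of (\ref{g}) with theorems of Jones--Tod \cite{JT} and Tod \cite{Tod}. The Toda field is then found by computer algebra when $A=0$. We shall find it by hand for all $A$ and $B$.

The slope $\lambda=dx/dy$ of a solution to (\ref{ode}) satisfies the Abel equation
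\begin{equation}\label{abel}
\lambda_y=-(\lambda^3+B\lambda+A).
\end{equation}
Let $\lambda(y,\xi)$ be its local solution with $\lambda(y_0,\xi)=\xi\in\C$. Here $y$ is real, and $A,B$ need only be smooth. The solution is holomorphic in $\xi$, with $\lambda_\xi\neq0$. For real $\xi$ it is real, with $\lambda_\xi>0$.

\begin{prop}\label{p_toda}
Set
\begin{equation}\label{solution}
X+iY=\xi,\qquad Z=\frac{1}{\operatorname{Im}\lambda},\qquad e^U=Z^4|\lambda_\xi|^2.
\end{equation}
Wherever $\operatorname{Im}\lambda\neq0$ and $Z_y\neq0$, eliminating $y$ gives a solution $U(X,Y,Z)$ of (\ref{toda}). Under $p=2\operatorname{Re}\lambda$, $q=-|\lambda|^2$, the pair (\ref{ew}) is equivalent to
\begin{equation}\label{ward}
\big(e^U(dX^2+dY^2)-dZ^2,\;\;2U_ZdZ\big).
\end{equation}
\end{prop}
\begin{proof}[\bf Proof]
Put $\eta=\bar\xi$ and $\mu=\lambda(y,\eta)=\bar\lambda$. Then $p=\lambda+\mu$, $q=-\lambda\mu$ and $v=\lambda^2+\lambda\mu+\mu^2+B$. Define
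\[
s=\lambda-\mu,\qquad\zeta=s^{-1},\qquad E=\zeta^2\lambda_\xi\mu_\eta,\qquad\Phi=\ln|E|,\qquad e^u=\zeta^2E.
\]
Since $Z=2i\zeta$ and $e^U=16e^u$, equation (\ref{toda}) takes the form
\begin{equation}\label{toda2}
u_{\xi\eta}+(e^u)_{\zeta\zeta}=0.
\end{equation}
Derivatives of $u$ are taken in the coordinates $(\xi,\eta,\zeta)$, and all others in the coordinates $(\xi,\eta,y)$.

Equation (\ref{abel}) gives $s_y=-vs$, so $Z_y\neq0$ means $v\neq0$. It also gives $\lambda_{\xi y}=-(3\lambda^2+B)\lambda_\xi$, and likewise for $\mu$. Hence
\[
\Phi_y=-s^2,\qquad\Phi_{\xi\eta}=-2E,\qquad
v\,dy=s\,d\zeta+\zeta(\lambda_\xi d\xi-\mu_\eta d\eta),
\]
the middle identity being Liouville's classical one. It follows that
\[
u_\xi=\Phi_\xi-\frac sv\lambda_\xi,\qquad u_\zeta=2s-\frac{s^3}{v},\qquad
d\lambda\wedge dy=\frac sv\big(\lambda_\xi\,d\xi\wedge d\zeta-E\,d\xi\wedge d\eta\big).
\]
Using $\zeta\Phi_{\xi y}=-2\lambda_\xi$, we find
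\begin{align*}
d(\zeta\Phi_\xi\,d\xi-\lambda\,dy)&=2\zeta E\,d\xi\wedge d\eta-\Phi_\xi\,d\xi\wedge d\zeta+d\lambda\wedge dy\\
&=(e^u)_\zeta\,d\xi\wedge d\eta-u_\xi\,d\xi\wedge d\zeta.
\end{align*}
The last two--form is therefore closed, which is (\ref{toda2}).

To compare the Weyl structures, put $a=pq+A$. Since $\lambda^2=p\lambda+q$, equation (\ref{abel}) reads $\lambda_y=-(v\lambda+a)$, and likewise for $\mu$. Thus
\begin{align*}
s^4(4e^ud\xi\,d\eta+d\zeta^2)&=4\big(d\lambda+(v\lambda+a)dy\big)\big(d\mu+(v\mu+a)dy\big)+(d\lambda-d\mu)^2\\
&=(dp+2a\,dy)^2-4v\big(dq+(vq-ap)dy\big)dy=-4h.
\end{align*}
The bracket on the left is a quarter of the metric in (\ref{ward}). Finally $s^2=p^2+4q$, so
\[
2u_\zeta d\zeta+d\ln s^4=\frac{2s\,ds}{v}=\omega.\qedhere
\]
\end{proof}

Ward \cite{Ward} showed that (\ref{ward}) is Einstein--Weyl whenever $U$ solves (\ref{toda}). Every point of (\ref{ew}) with $p^2+4q<0$ is covered by the proposition: take $y_0$ to be its $y$--coordinate, and $\xi$ a root of $\xi^2=p\xi+q$. At fixed $y$ the Einstein--Weyl equations for (\ref{ew}) are rational in $(p,q)$, so they hold wherever $v\neq0$.

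Where $p^2+4q>0$, the proof applies unchanged with real $\xi=X+Y$ and $\eta=X-Y$, with $\mu=\lambda(y,\eta)$, and with $Z=2\zeta$. It gives the other Lorentzian form $U_{XX}-U_{YY}+(e^U)_{ZZ}=0$ of the Toda equation.

\subsection{Example}
The proof of Proposition \ref{p_toda} allows any holomorphic reparametrisation of $\xi$. For $A=B=0$ we may take $\lambda^{-2}=2(y+i\xi)$. Then $e^U=Z^4|\lambda|^6$ and $e^UX^2-Z^2=-|\lambda|^{-2}$. Therefore
\[
e^U(e^UX^2-Z^2)^3+Z^4=0,
\]
in agreement with Example 1 in \cite[\S3]{DW}.

\end{document}
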